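\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorems \ref{t:loops}--\ref{t:geodesics}}
\newtheorem*{thmB}{Theorem \ref{t:threshold}}
\newtheorem*{thmC}{Theorem \ref{t:generic}}

\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\os}{\textup{CV}_r}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\from}{\colon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\IW}{IW}
\DeclareMathOperator{\ID}{ID}
\DeclareMathOperator{\DS}{DS}
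\DeclareMathOperator{\Gates}{Gates}

\begin{document}

\title{$\out$ train track automata for all strata:\\ Merging outer automorphisms \& the generic stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite train track automata that encode all ageometric fully irreducible elements of $\out$ with a given ideal Whitehead graph. We disprove both parts of Pfaff's conjecture on fully singular representatives and proper full fold decompositions, and show that the ideal Whitehead graph of a random element of $\out$ is a single triangle.
\end{abstract}

\maketitle

\section{Introduction}

Fix a free group $F_r$ of rank $r\geq 3$. A fully irreducible $\vphi\in\out$ is represented by train track maps \cite{bh92}, whose Stallings fold decompositions \cite{s83} trace out axes for $\vphi$ in Culler--Vogtmann Outer space $\os$. The ideal Whitehead graph $\IW(\vphi)$ of \cite{hm11} sorts these axes into strata \cite{akp}, and one would like a finite description of each stratum.

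Pfaff \cite{pf} gives such a description, by loops in a finite automaton $\mA(G)$, under two hypotheses. The representative must be \emph{fully singular}: it has no periodic Nielsen paths (PNPs) and every vertex is principal. Its decomposition must be a \emph{proper full fold (pff) decomposition}. Pfaff and Tsang \cite{pt} have since attached canonical periodic fold lines to each individual nongeometric fully irreducible. Our first result removes both hypotheses from the main theorem of \cite{pf}. We state our results here in shortened form.

\begin{thmA}
For each finite graph $G$ there is a finite automaton $\mB_r(G)$ with the following properties.
\begin{enumerate}[(a.)]
\item Each loop represents a train track map. If this map satisfies three combinatorial conditions and has no PNPs, it represents an ageometric fully irreducible $\vphi$ with $\IW(\vphi)\cong G$. The condition on PNPs is redundant when the loop visits a ``one-switch'' state and $G$ has fewer than $2r-3$ components.
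\item Every ageometric fully irreducible $\vphi$ with $\IW(\vphi)\cong G$ arises in this way. Indeed, every Stallings fold decomposition of every PNP-free train track representative of $\vphi$ is such a loop.
\item Each path, given compatible edge lengths, determines a geodesic in $\os$.
\end{enumerate}
\end{thmA}

The construction is a direct extension of Pfaff's. Most of our work goes into showing how much the extension gains. It is conjectured in \cite[\S1, \S9.1]{pf} that the two hypotheses cost little: every ageometric fully irreducible should have a fully singular representative, and generically this should have a pff decomposition. Both statements are false. We locate the failure exactly in terms of the index deficit $\ID(\vphi)=i(\vphi)+r-1$, where $i(\vphi)$ is the rotationless index. For ageometric $\vphi$ the possible deficits are $\frac12,1,\dots,r-\frac32$.

\begin{thmB}
Let $d\in\{\frac12,1,\dots,r-\frac32\}$, and consider the ageometric fully irreducible $\vphi\in\out$ with $\ID(\vphi)=d$.
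\begin{enumerate}[(a.)]
\item They all have fully singular train track representatives if and only if $d\leq 1$.
\item They all have fully singular train track representatives with pff decompositions if and only if $d=\frac12$.
\end{enumerate}
The counterexamples remain counterexamples after passing to any positive power.
\end{thmB}

The meaning of ``generically'' is left open in the conjecture. We take it to refer to random walks on $\out$.

\begin{thmC}
Let $w_n$ be a random walk whose step distribution has support generating $\out$ as a semigroup. With probability tending to $1$:
\begin{enumerate}[(a.)]
\item $w_n$ is ageometric fully irreducible and $\IW(w_n)$ is a single triangle, so $i(w_n)=-\frac12$;
\item $w_n$ has a fully singular train track representative on a rose;
\item no train track representative of a positive power of $w_n$ has a pff decomposition.
\end{enumerate}
\end{thmC}

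So a single automaton, $\mB_r(\text{triangle})$, encodes almost every element, while the theorem of \cite{pf} applies to almost none. Part (a) sharpens the theorem of Kapovich, Maher, Pfaff, and Taylor \cite{kmpt} that $\IW(w_n)$ is a union of at most $2r-3$ triangles. It answers negatively their question of whether $w_n$ is typically principal, meaning that there are exactly $2r-3$ triangles. They expected principal elements to retain positive probability, and experiments in \cite{kmpt} and \cite{clindex} suggested that several indices do. In the limit only the index $-\frac12$ remains. This is opposite to the case of surfaces, where the stratum with the most singularities is generic \cite{gm}.

The main tool is a trivalent graph with one illegal turn. When all of its legal turns are taken, every periodic axis must pass through it, much as in the lone axis theorem of \cite{mp}. Between two such graphs we arrange for vertices to merge in a prescribed way. Merging of vertices was first exhibited in \cite[\S6]{akp}, and an axis bundle whose local dimension varies appears in \cite{pt}.

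We do not obtain a finite-state test for PNPs on arbitrary loops of $\mB_r(G)$, nor a rate of convergence in Theorem \ref{t:generic}.

\section{Background}

Terms not defined here are used as in \cite{pf}. Graphs carrying maps are finite and connected, have no vertices of valence one, and have rank $r$ unless stated otherwise.

\subsection{Morphisms, tracks, \& legal maps}

We consider directions and turns at all points of a graph; an interior point of an edge has two directions. Turns are nondegenerate. A map $f$ \emph{collapses} a turn if the direction map $Df$ identifies its two directions.

A \emph{morphism} $f\from\D\to\G$ is a homotopy equivalence that sends edges homeomorphically to edges after finite subdivision of both graphs, and for which $Df$ takes at least two values at every point. Morphisms are surjective, and a morphism that collapses no turn is a homeomorphism. A turn of $\G$ \emph{lifts through $f$} if it is the image of a turn of $\D$. The turn at an interior point of an edge always lifts. We write $f_\#(\rho)$ for the image of a path $\rho$, tightened rel endpoints.

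A \emph{track} is a graph in which the directions at each vertex are partitioned into at least two \emph{gates}. A turn is \emph{illegal} if it lies within one gate, and \emph{legal} otherwise. A \emph{legal map} is a morphism of tracks sending legal turns to legal turns. When a legal map is decomposed into folds, we give the intermediate graphs the gates pulled back from the target, which makes every factor legal. The \emph{directional surplus} $\DS(\D)$ of a track is its number of directions at vertices minus its number of gates. Since $\chi(\D)=1-r$,
\begin{equation}\label{e:euler}
\DS(\D)+\sum_{v\in V\D}\bigl(|\Gates(v)|-2\bigr)=2r-2 .
\end{equation}
If $\D$ is the domain of a legal map that is not a homeomorphism, then $\DS(\D)\geq1$.

\subsection{Train track (tt) maps, Whitehead graphs, \& indices}\label{ss:tt}

A \emph{graph map} sends vertices to vertices and edges to nontrivial edge paths; we do not distinguish between its parametrizations. A \emph{tt map} is a graph map $g\from\G\to\G$ whose iterates send edges to tight paths. Thus a legal self-map sending vertices to vertices is a tt map. The gates of a tt map $g$ are the classes of directions identified by some power of $Dg$. We write $\tau(g)$ for the set of turns at vertices taken by images of edges, and $\tau_\infty(g)=\bigcup_k\tau(g^k)$. The \emph{local Whitehead graph} at $v$ has the directions at $v$ as vertices and the turns of $\tau_\infty(g)$ at $v$ as edges.

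A \emph{tt representative} of a fully irreducible $\vphi$ is always irreducible and defined on a graph with all valences at least $3$. (Irreducibility is automatic without PNPs, since an invariant forest contains a periodic edge.) Its transition matrix is Perron--Frobenius (PF) and its local Whitehead graphs are connected \cite{bfh,k14}. We use the metric in which it stretches every edge uniformly by the PF eigenvalue $\lambda$.

A \emph{PNP} is a nontrivial tight path $\rho$ with $g^k_\#(\rho)=\rho$ for some $k>0$. We use two observations. First, if $g''\circ g'$ is PNP-free then so is $g'\circ g''$, because $g''_\#$ carries PNPs of the latter to PNPs of the former. Second, $g$ is PNP-free if every edge path has a legal tightened image under some iterate. Indeed, an indivisible PNP consists of two legal paths meeting at an illegal turn \cite[Lemma 3.4]{bh92}, and extending its ends to vertices gives an edge path that never becomes legal.

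Suppose $g$ is a PNP-free tt representative of $\vphi$. A vertex is \emph{principal} if it has at least three periodic directions. Then $\IW(\vphi)$ is the disjoint union, over the principal vertices, of the subgraphs of the local Whitehead graphs spanned by the periodic directions. Each principal vertex $v$ gives one component, and contributes $1-\frac12|\Gates(v)|$ to $i(\vphi)$. Every ageometric fully irreducible has a PNP-free tt representative (see \cite[\S3.2]{pf}). In the other direction we have the following criterion.

\begin{prop}[{\cite[Proposition 3.35]{akp}, quoted as \cite[Proposition 3.1]{pf}}]\label{p:fic}
A PNP-free tt map that is a homotopy equivalence, with PF transition matrix and connected local Whitehead graphs, represents an ageometric fully irreducible outer automorphism.
\end{prop}

\subsection{Folds \& Stallings fold decompositions}

A fold identifies initial segments of two oriented edges at a common vertex. It is \emph{complete}, \emph{proper full}, or \emph{partial} according as two, one, or none of these segments are whole edges. The vertices of the quotient are the images of the old vertices and, for a partial fold, the end of the folded segment. In particular, we keep vertices that become bivalent. All our folds are homotopy equivalences, so a complete fold identifies two distinct vertices.

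A \emph{Stallings fold decomposition} of a tt representative is obtained by repeatedly choosing a turn collapsed by the remaining map and folding the maximal initial segments with the same image. It ends with a graph isomorphism. It is a \emph{pff decomposition} if all its folds are proper full.

We also use a finer decomposition \cite{s83}. Subdivide so that a given morphism sends edges to edges and its target has no loops. The morphism is then a composition of complete folds, which we call \emph{elementary}, and a homeomorphism. At each stage one may fold any turn that the remaining map collapses.

\subsection{Attracting trees \& currents}\label{ss:trees}

The group $\out$ acts on $F_r$-trees on the right, by $\|\alpha\|_{T\theta}=\|\theta(\alpha)\|_T$. For fully irreducible $\vphi$ and $\G\in\os$, the sequences $\G\vphi^{\pm k}$ converge projectively to trees $T_\pm=T_\pm(\vphi)$, which are independent of $\G$ and unchanged by passing to positive powers \cite{ll}. A tt representative $g\from\G\to\G$ of $\vphi$ lifts to equivariant maps
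\[\wt\G\to\lambda^{-1}\wt\G\vphi\to\lambda^{-2}\wt\G\vphi^2\to\cdots\]
that are isometric on edges. For a suitable scaling, these trees have equivariant surjections onto $T_+$ that commute with the maps and are isometric on legal paths \cite{bfh,hm11}.

If $T_n\to T$ in the closure of unprojectivized Outer space and $x_1,\dots,x_k\in T$, then there are $x_i^n\in T_n$ with $d(\alpha x_i^n,\beta x_j^n)\to d(\alpha x_i,\beta x_j)$ for all $\alpha,\beta\in F_r$ and all $i,j$ \cite{pau}.

Translation length extends to a continuous pairing $\langle T,\eta\rangle$ between these trees and geodesic currents \cite{kl09}. An ageometric fully irreducible is atoroidal \cite{bh92}, so \cite[Theorem 1.3]{kl10} applies to it: exactly one projective current pairs to zero with $T_-$, and each of $T_\pm$ is determined projectively by its dual lamination.

\subsection{The free factor graph \& random walks}\label{ss:walks}

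The free factor graph $\mF$ is hyperbolic and fully irreducibles act on it loxodromically \cite{bf}. Fix $o\in\mF$ and an ageometric fully irreducible $\psi$, and put $\xi^\pm=\lim\psi^{\pm k}o$. By \cite{br,ham}, $\partial\mF$ is the space of arational trees modulo equality of dual laminations, and a sequence in $\os$ whose projection converges to a point of $\partial\mF$ accumulates only on trees representing that point. With \S\ref{ss:trees}, this gives
\begin{equation}\label{e:boundary}
\theta_n^{\pm1}o\to\xi^\pm\quad\Longrightarrow\quad \G\theta_n^{\mp1}\to T_\mp(\psi)\ \text{ projectively, for each }\G\in\os .
\end{equation}
Let $\mu$ be a probability measure on $\out$ whose support generates a semigroup containing two independent loxodromics. If $s_1,s_2,\dots$ are independent with law $\mu$, then $s_1\cdots s_no$ converges almost surely to a point of $\partial\mF$, whose law is $\mu$-stationary and has no atoms \cite[Theorem 1.1]{mt}.

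\section{One-switch tracks, PNP elimination, \& forced axes}

A \emph{one-switch track} is a trivalent track $\G$ with exactly one illegal turn. The vertex carrying that turn is the \emph{switch}. The other $2r-3$ vertices are the \emph{nodes}, and form a set $\mN$. Legal maps between one-switch tracks send nodes to nodes. A legal self-map of $\G$ is \emph{full} if it sends vertices to vertices and the image of every edge takes every legal turn. A full map is not a homeomorphism, so it collapses the illegal turn.

\subsection{Rigidity}

The first lemma is a version of Whitehead's cut vertex lemma (compare \cite{s99}), with the well-known proof by the last fold.

\begin{lem}\label{l:rigid}
Suppose $\G$ is trivalent and every turn of $\G$ lifts through a morphism $f\from\D\to\G$. Then $f$ is a homeomorphism.
\end{lem}

\begin{proof}
Otherwise let $\D'\to\G$ be the last elementary fold in a decomposition of $f$. It identifies two edges with distinct terminal vertices $w_1,w_2$. Since $Df$ takes two values at every point, each $w_i$ has valence at least $2$. Their common image has valence $\operatorname{val}(w_1)+\operatorname{val}(w_2)-1\leq3$, so both are bivalent. Let $d_i$ be the direction at $w_i$ that does not lie on the folded edge. Each $d_i$ is the only preimage of its image, and $d_1,d_2$ are based at different points. So the turn formed by their images does not lift to $\D'$, and hence does not lift to $\D$.
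\end{proof}

\subsection{PNP elimination}

The next lemma produces legalizing maps, a notion due to Coulbois and Lustig \cite{cllong}. The comparison of path length with volume is modeled on \cite[\S3]{bh92}.

\begin{lem}\label{l:legalize}
Suppose $g\from\G\to\G$ is full and is not injective on $\mN$. If a tight path $\rho$ takes the illegal turn exactly once, then $g^2_\#(\rho)$ is legal, possibly trivial. Hence every path has a legal tightened image under some iterate of $g$.
\end{lem}

\begin{proof}
Suppose $g^2_\#(\rho)$ is illegal. Choose a metric on the target of $g^2$ and pull it back to all graphs that map to it. Let $\delta$ be the volume of the domain minus that of the target, and let $L$ be the length of $\rho$ minus that of $g^2_\#(\rho)$.

In any decomposition of $g^2$ into elementary folds, each tightened image of $\rho$ takes exactly one illegal turn. A fold of two edges of length $\epsilon$ lowers the volume by $\epsilon$. If the fold is at the illegal turn of the path, it shortens the path by exactly $2\epsilon$: neither legal piece can disappear, and the cancellation stops because the terminal vertices were distinct. Any other fold preserves the length of the path. We compute $L$ from two decompositions.

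First, fold the illegal turn of the path for as long as the remaining map collapses it. The map $h$ that then remains sends this turn onto the illegal turn of $\G$. All legal turns lift through $g^2$, hence through $h$. By Lemma \ref{l:rigid}, $h$ is a homeomorphism. So $L=2\delta$.

Second, decompose the first factor $g$ into elementary folds. Each intermediate graph has two or three gates at every vertex and has $\DS\geq1$. Let $\D'\to\D$ be the first fold that identifies the images of two nodes. By \eqref{e:euler}, the three-gate vertices of $\D'$ are exactly the $2r-3$ images of the nodes. The fold identifies two of them and does not change the number of gates at any other vertex. So $\D$ has $2r-4$ three-gate vertices, and $\DS(\D)=2$. Thus $\D$ has an illegal turn that the image of $\rho$ does not take. The remaining map $\D\to\G\xrightarrow{g}\G$ collapses every illegal turn, so we may fold this one next and then finish arbitrarily. This gives $L<2\delta$, a contradiction.

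Finally, applying the first statement to two consecutive maximal legal subpaths shows that $g^2_\#$ lowers the number of illegal turns of any illegal tight path.
\end{proof}

\begin{prop}\label{p:full}
Suppose $g$ is full and has $c<2r-3$ periodic nodes. Then $g$ is a PNP-free tt representative of an ageometric fully irreducible $\vphi$, and $\IW(\vphi)$ consists of $c$ triangles.
\end{prop}

\begin{proof}
The map is not injective on $\mN$, so it is PNP-free by Lemma \ref{l:legalize}. Its transition matrix is positive. Its local Whitehead graphs are triangles at the nodes and a path at the switch. So Proposition \ref{p:fic} applies. All three directions at a periodic node are periodic, while at most two at the switch are.
\end{proof}

\subsection{Every periodic axis passes through the one-switch tracks}

\begin{prop}\label{p:forced}
Suppose $f_1,\dots,f_m$ are full maps of $\G$ and $g=f_m\circ\dots\circ f_1$ is not injective on $\mN$. Let $\vphi$ be represented by $g$, and let $h\from\D\to\D$ be any tt representative of a positive power of $\vphi$. Then
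\begin{enumerate}[(a)]
\item $\D$ has at least $\min_i|f_i(\mN)|$ vertices, and
\item $h$ has no pff decomposition.
\end{enumerate}
\end{prop}

\begin{proof}
Extend the $f_i$ periodically to a sequence $\G_0\xrightarrow{f_1}\G_1\xrightarrow{f_2}\cdots$ of copies of $\G$. Mark and metrize these as in \S\ref{ss:trees}, so that the $f_i$ preserve markings and are isometric on edges. We obtain compatible surjections $\pi_i\from\wt\G_i\to T_+$ that are isometric on legal paths. Likewise, repeat any Stallings fold decomposition of $h$ and perform the folds continuously. This gives graphs $\D_t$ for $t\geq0$, with $\D_0=\D$, quotient maps $q_t\from\D_0\to\D_t$, and compatible maps $\pi'_t\from\wt\D_t\to T_+$. We scale $\D$ so that the tree $T_+$ is the same for both sequences. In both, the volumes strictly decrease to $0$.

\emph{Step 1: $\pi'_0$ factors through some $\pi_i$.} For the vertices $y$ of $\wt\D_0$, choose equivariantly points $x_y\in\wt\G_0$ with $\pi_0(x_y)=\pi'_0(y)$. There are finitely many orbits of edges $[y,y']$. So by Lemma \ref{l:legalize} there is an $i_0$ such that every $[x_y,x_{y'}]$ has legal tightened image in $\wt\G_{i_0}$. This legal path and the edge $[y,y']$ map isometrically onto the same arc of $T_+$. Sending the edge to the path defines $p_{i_0}\from\D_0\to\G_{i_0}$ with $\pi_{i_0}\wt p_{i_0}=\pi'_0$. It is a morphism, because $\pi'_0$ separates two directions at every point.

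For $i>i_0$ put $p_i=f_i\circ p_{i-1}$; this is a morphism for the same reason. Since $f_i$ is full, each legal turn of $\G_i$ is the image of the turn at an interior point of an edge of $\G_{i-1}$. So it lifts through $p_i$.

\emph{Step 2: for $i>i_0$ there is a time $t_i$ with $p_i=q_{t_i}$, up to an isometry $\D_{t_i}\to\G_i$.} The times $t$ for which $p_i$ factors through $q_t$ form a closed interval. It is bounded, since at such times the volume of $\D_t$ is at least that of $\G_i$. Let $t_i$ be its maximum and write $p_i=p\circ q_{t_i}$. Consider the turn of $\D_{t_i}$ that is folded immediately after time $t_i$. By maximality $p$ does not collapse it, but $\pi'_{t_i}=\pi_i\wt p$ does. So $p$ sends it to the illegal turn of $\G_i$. The legal turns lift through $p$ by Step 1. By Lemma \ref{l:rigid}, $p$ is a homeomorphism, and hence an isometry.

Comparing volumes shows that the $t_i$ increase to infinity. As $p_{i-1}$ is surjective, the map $\D_{t_{i-1}}\to\D_{t_i}$ is $f_i$.

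(a) The graph $\D_t$ is a copy of $\D$ at arbitrarily large times. So some $f_i$ factors as $\G\to\D\to\G$. The images of the nodes in $\D$ have valence at least $3$, and there are at least $|f_i(\mN)|$ of them.

(b) Suppose the chosen decomposition is a pff decomposition. Then each $q_t$ is injective on $V\D_0$. The only other vertex $\D_t$ can have is the moving end of a fold in progress. That vertex is trivalent and two of its directions are identified in $T_+$, so it is not a node of any $\G_i$. Hence all nodes of $\G_i=\D_{t_i}$ lie in $q_{t_i}(V\D_0)$, and no two are ever identified. This makes $g$ injective on $\mN$, a contradiction.
\end{proof}

\section{Maps of one-switch tracks}\label{s:maps}

\subsection{Frames \& slides}

A \emph{frame} is a connected graph $K$ with one bivalent vertex $v$ and $2r-4$ trivalent vertices. It has rank $r-1\geq2$. Write an oriented edge $d$ of $K$ as the concatenation $d^-d^+$ of its halves. Let $K(d)$ be the one-switch track obtained by adding an edge $z$ from the midpoint of $d$ to $v$ and declaring $\{z,d^+\}$ illegal. Its nodes are the vertices of $K$.

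In a connected graph of rank at least $2$ without vertices of valence one, any oriented edge $d$ can be joined to any oriented edge $d'$ by a tight edge path $d\cdots d'$. By concatenating such paths, we may require the path to take every turn of $K$. Let $\gamma$ be its subpath between the midpoints of its first and last edges. The \emph{slide} $K(d)\to K(d')$ is the identity on $K$ and sends $z\mapsto\gamma z$. It is a legal map, and it fixes every node and every direction at a node. All our slides use paths taking every turn of the frame.

If $d$ does not separate $K$, then deleting the interior of $d^+$ from $K(d)$ leaves another frame $K'$, in which $d^-z$ is a single edge. Its bivalent vertex is the terminal vertex of $d$. We have $K(d)=K'(d^-z)$, with $d^+$ now playing the role of the added edge. We call this a \emph{change of frame}.

From now on put $\ell=2r-4$ and let $K$ be the following frame. Take a circle with vertices $v_0,\dots,v_\ell$ and edges $e_j$ from $v_j$ to $v_{j+1}$, with indices modulo $\ell+1$. Add a chord $t_k$ from $v_{2k-1}$ to $v_{2k}$ for $1\leq k\leq r-2$. No edge separates $K$. Set
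\[\G_*=K(e_0).\]

\begin{lem}\label{l:u}
There is a full map $u$ of $\G_*$ that fixes every node.
\end{lem}

\begin{proof}
Let $\mS$ be the monoid of legal self-maps of $\G_*$ fixing every vertex and every direction at a node. Each edge has an end at a node. So if an edge path crosses a given edge, or takes a given turn at a node, then so does its image under any element of $\mS$.

Let $\sigma\in\mS$ be a slide $K(e_0)\to K(e_0)$. Then $\sigma(z)$ crosses every edge and takes every turn at $v_1,\dots,v_\ell$. For each oriented edge $e$ of $K$, let $u_e\in\mS$ be a composition of three slides
\[K(e_0)\to K(e)=K'(e^-z)\to K'(e^-z)=K(e)\to K(e_0).\]
The middle slide stretches $e^+$ over all of $K'$. So $u_e(e^+)$ crosses $z$, and for $e=t_1$ it also takes all three turns at $v_0$.

Let $w$ be the composition of all the $u_e$, in any order. Every edge of $\G_*$ other than $z$ contains some $e^+$, so the $w$-image of every edge crosses $z$. Hence the image of every edge under $w\sigma w$ crosses all edges and takes all turns at nodes. Under $u=(w\sigma w)^2$, the image of every edge contains such a path in its interior, and so also takes both legal turns at the switch.
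\end{proof}

\begin{lem}\label{l:sandwich}
If $g$ is a full map and $f$ is a legal self-map of the same one-switch track, then $g\circ f\circ g$ is full for a suitable parametrization of the outer factor $g$.
\end{lem}

\begin{proof}
If $f$ sends the switch into the interior of an edge, parametrize $g$ on that edge so that this point goes to a vertex. Then $g\circ f$ sends vertices to vertices. The $g$-image of any edge contains a nontrivial subpath between nodes, so its image under $f$ contains a whole edge. Applying $g$ to that edge produces every legal turn.
\end{proof}

\subsection{Merging two nodes}

\begin{lem}\label{l:merge}
For $1\leq j\leq\ell$ there is a legal self-map $m_j$ of $\G_*$ that sends $v_j$ to $v_{j-1}$ and fixes the other nodes.
\end{lem}

\begin{proof}
Let $t$ be the chord at $v_j$, oriented to end at $v_j$. Changing frame gives $K(t)=K'(t^-z)$, where $K'$ is the same circle with $r-2$ chords and $v_j$ is now the vertex without a chord. Slides and changes of frame fix the nodes. It therefore suffices to find a legal map $K'(d)\to K'(d')$ with the required effect on nodes, for one choice of $d,d'$.

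Let $x=\ol{e_{j-1}}$ and $y=e_j$ be the two edges of $K'$ leaving $v_j$. Let $\ol x,p,q$ be the three edges leaving $v_{j-1}$. The circle has at least three vertices, so $x,y,p,q$ are four distinct unoriented edges. Write $z$ for the added edge in both $K'(\ol q)$ and $K'(p)$. Define $K'(\ol q)\to K'(p)$ by
\[z\mapsto\ol{q^-},\qquad x\mapsto p^-zx,\qquad y\mapsto\ol x\,y,\]
and by the identity on all other edges.

This is a homotopy equivalence. It is the complete fold of $z$ with $\ol{q^-}$, which turns $x$ into a loop, followed by a partial fold of $\{x,p\}$ and a partial fold of $\{y,\ol x\}$. The images of the edges are legal paths. The directions $x,y,\ol z$ at $v_j$ go to the distinct directions $p,\ol x,q$ at $v_{j-1}$. The directions at the other nodes are fixed. Both legal turns at the switch go to the turn at the midpoint of $q$. So the map is legal.
\end{proof}

\subsection{Passing through a rose}

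Let $R$ be the rose with petals $a,b,a_1,\dots,a_{r-2}$ and three gates: $\{a,b\}$, $\{\ol a\}$, and the set of all remaining directions.

\begin{lem}\label{l:rose}
There are legal maps $A\from\G_*\to R$ and $B\from R\to\G_*$. The composition $B\circ A$ sends every node to $v_0$.
\end{lem}

\begin{proof}
Define
\[B(a)=e_0^-z,\qquad B(b)=e_0e_1\cdots e_\ell,\qquad B(a_k)=\ol{e_{2k-1}\cdots e_\ell}\;t_k\;e_{2k}\cdots e_\ell .\]
These are legal paths, and they are the basis of $\pi_1(\G_*,v_0)$ given by the spanning tree $e_0^-\cup e_1\cup\dots\cup e_\ell$. The three gates of $R$ go to the three directions $e_0^-,\ol z,\ol{e_\ell}$ at $v_0$. So $B$ is legal.

Define $A(e_j)=a$ for $j<\ell$, $A(e_\ell)=b$, and $A(t_k)=a_k$. Send both $e_0^+$ and $z$ to the second half of $a$. Then $A\circ B$ fixes $a$, sends $b$ to $a^\ell b$, and multiplies each $a_k$ on both sides by words in $a,b$. So $A$ is a homotopy equivalence. The directions at $v_0$ go to $a,\ol a,\ol b$. Those at any other node go to $\ol a$, one of $a,b$, and one of $a_k,\ol{a_k}$. The legal turns at the switch go to the turn at the midpoint of $a$. So $A$ is legal.
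\end{proof}

\section{Fully singular representatives \& the index deficit}

\subsection{Outer automorphisms with unavoidable nonprincipal vertices}

\begin{thm}\label{t:examples}
For each $r\geq3$ and $1\leq c\leq2r-4$ there is an ageometric fully irreducible $\vphi\in\out$, with $\IW(\vphi)$ a union of $c$ triangles, such that every tt representative of every positive power of $\vphi$ has at least $2r-4$ vertices and has no pff decomposition.
\end{thm}

\begin{proof}
Let $f_j=u\circ m_j\circ u$. By Lemmas \ref{l:u}--\ref{l:merge}, this is a full map of $\G_*$ that sends $v_j$ to $v_{j-1}$ and fixes the other nodes. So $|f_j(\mN)|=2r-4$. The full map
\[g=f_c\circ f_{c+1}\circ\dots\circ f_\ell\]
fixes $v_0,\dots,v_{c-1}$ and sends all other nodes to $v_{c-1}$. Apply Propositions \ref{p:full} and \ref{p:forced}.
\end{proof}

\subsection{Small index deficit}

A PNP-free tt representative is \emph{fully preprincipal} if each vertex has at least three gates. Every ageometric fully irreducible has one \cite[Proposition 7.1]{pf}. The following lemma is close to \cite[Proposition 7.3]{pf}.

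\begin{lem}\label{l:oneturn}
Suppose $g\from\G\to\G$ is a fully preprincipal tt representative of an ageometric fully irreducible $\vphi$, with $\DS(\G)=1$. Then either $g$ is fully singular and has a pff decomposition, or $\vphi$ has a PNP-free tt representative with $|V\G|-1$ vertices.
\end{lem}

\begin{proof}
Take a Stallings fold decomposition of $g$. If all folds are proper full, then $g$ permutes the vertices, which are therefore all principal. Otherwise write $g=g''\circ g'$, where $g'\from\G\to\D$ ends with the first fold that is not proper full.

Suppose this fold is partial. The vertices of $\G$ have distinct images in $\D$, and these contribute at least $2r-3$ to the sum in \eqref{e:euler}. Also $\DS(\D)\geq1$, since $g\circ g''$ is not a homeomorphism. So $\DS(\D)=1$, and the new trivalent vertex has two gates and carries the only illegal turn. This turn is the one between the two unfolded remainders, and by maximality of the fold $g''$ does not collapse it. Hence $g''$ is a homeomorphism. Then $\G$ has a vertex with two gates, a contradiction.

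So the fold is complete, and $\D$ has $|V\G|-1$ vertices, each with at least three gates. The map $g'\circ g''$ is a tt representative of $\vphi$ by \cite[Lemma 2.3(a)]{pf}, and is PNP-free by \S\ref{ss:tt}.
\end{proof}

\begin{thm}\label{t:threshold}
Let $r\geq3$ and $d\in\{\frac12,1,\dots,r-\frac32\}$.
\begin{enumerate}[(a)]
\item If $d\leq1$, every ageometric fully irreducible $\vphi\in\out$ with $\ID(\vphi)=d$ has a fully singular tt representative. If $d\geq\frac32$, there is such a $\vphi$ no positive power of which has one.
\item If $d=\frac12$, every such $\vphi$ has a fully singular tt representative with a pff decomposition. If $d\geq1$, there is such a $\vphi$ no positive power of which has a tt representative with a pff decomposition.
\end{enumerate}
\end{thm}

\begin{proof}
Let $c$ denote the number of components of $\IW(\vphi)$. A PNP-free tt representative of a positive power of $\vphi$ has at least $c$ vertices, and is fully singular exactly when it has $c$.

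For $d\geq1$, apply Theorem \ref{t:examples} with $c=2(r-1-d)$. The resulting $\vphi$ has index $-\frac c2$, so $\ID(\vphi)=d$. This proves the negative statement in (b). If $d\geq\frac32$ then $c<2r-4$, which proves the negative statement in (a).

Now let $\ID(\vphi)=d\leq1$, and let $g\from\G\to\G$ be a fully preprincipal tt representative. The principal vertices contribute $-2i(\vphi)$ to the sum in \eqref{e:euler}, and every other vertex contributes at least $1$. Hence, as in \cite[Proposition 7.2]{pf},
\[\DS(\G)+(|V\G|-c)\leq2d,\qquad\DS(\G)\geq1.\]
If $d=\frac12$, then $\DS(\G)=1$ and $|V\G|=c$. The second alternative of Lemma \ref{l:oneturn} is impossible, so the first holds. If $d=1$ and $g$ is not fully singular, then $\DS(\G)=1$ and $|V\G|=c+1$. Lemma \ref{l:oneturn} then gives a PNP-free tt representative with $c$ vertices.
\end{proof}

\section{Stallings train track automata}

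\subsection{Definition of the automata $\mB_r(G)$}

We use the lamination train track (ltt) structures of \cite{pf}, relaxed to allow bivalent and nonperiodic vertices. An \emph{ltt structure} is a triple $\mG=(\G,W,P)$, where:
\begin{enumerate}[(i)]
\item $\G$ is a graph of rank $r$ with at most $4r-4$ vertices, each of valence at least $2$, and with edges labeled $1,\dots,|E\G|$;
\item $W$ is a set of turns at vertices, called \emph{colored}, such that at each vertex the directions and colored turns form a connected graph, the \emph{local graph};
\item $P$ is a set of directions at vertices, called \emph{purple}.
\end{enumerate}
Let $\IW(\mG)$ be the disjoint union, over vertices with at least three purple directions, of the subgraphs of the local graphs spanned by the purple directions. We call $\mG$ \emph{one-switch} if $\G$ is trivalent and exactly one turn at a vertex is not colored.

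The vertices of the \emph{Stallings automaton} $\mB_r(G)$ are the ltt structures with $\IW(\mG)\cong G$. There is a directed edge $(\G,W,P)\to(\G',W',P')$ for each fold or graph isomorphism $f\from\G\to\G'$ such that $f$ collapses no turn of $W$,
\begin{equation}\label{e:edge}
W'=Df(W)\cup\tau(f),\qquad\text{and}\qquad Df\text{ maps }P\text{ bijectively onto }P'.
\end{equation}
This directed graph is finite. The vertices and edges of the automaton $\mA(G)$ of \cite{pf} are among its vertices and edges.

\subsection{The automata encode all Stallings fold decompositions}

\begin{thm}\label{t:loops}
Let $g\from\G\to\G$ be the composition of the maps along a loop in $\mB_r(G)$, based at a structure $(\G,W,P)$ without bivalent vertices. Then $g$ is a tt map and $\tau_\infty(g)\subseteq W$. Suppose in addition that
\begin{enumerate}[(1)]
\item the transition matrix of $g$ is PF,
\item $\tau_\infty(g)=W$,
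\item every periodic direction at a vertex is purple, and
\item $g$ has no PNPs.
\end{enumerate}
Then $g$ represents an ageometric fully irreducible $\vphi$ with $\IW(\vphi)\cong G$. If the loop visits a one-switch structure and $G$ has fewer than $2r-3$ components, then (1)--(3) imply (4).
\end{thm}

\begin{proof}
By \eqref{e:edge}, each map in the loop sends edge paths taking only colored turns to edge paths taking only colored turns. Such paths are tight, which proves the first statement. Since $Dg$ permutes $P$, condition (3) says that $P$ is the set of periodic directions. Condition (2) says that the local Whitehead graphs are the local graphs, which are connected. The second statement now follows from Proposition \ref{p:fic}.

For the last statement, cut the loop at the one-switch structure to write $g=g''\circ g'$. Then $h=g'\circ g''$ is a legal self-map of a one-switch track. By (1) and (2), for large $k$ the $g^k$-image of every edge crosses all edges and takes all colored turns. By \eqref{e:edge}, this property of a path is preserved along edges of the automaton. So $h^{k+1}=g'\circ g^k\circ g''$ is full.

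If $h$ permuted the nodes, $g''$ would send them to $2r-3$ distinct vertices, each with at least three periodic directions. By (3), $G$ would then have at least $2r-3$ components. So Proposition \ref{p:full} applies to $h^{k+1}$. Thus $h$ is PNP-free, and so is $g$.
\end{proof}

\begin{thm}\label{t:all}
Let $g\from\G\to\G$ be any tt representative of a fully irreducible $\vphi\in\out$. Let $\mG=(\G,\tau_\infty(g),P)$, where $P$ is the set of periodic directions at vertices. Every Stallings fold decomposition of $g$ determines a loop in $\mB_r(\IW(\mG))$ satisfying (1)--(3).

Consequently, the loops in $\mB_r(G)$ satisfying (1)--(4) represent exactly the conjugacy classes of ageometric fully irreducible $\vphi\in\out$ with $\IW(\vphi)\cong G$.
\end{thm}

\begin{proof}
Write the decomposition as $\G_0\xrightarrow{g_1}\cdots\xrightarrow{g_n}\G_n=\G_0$. Starting from $\mG$, put $W_k=Dg_k(W_{k-1})\cup\tau(g_k)$ and $P_k=Dg_k(P_{k-1})$. By induction and surjectivity, $W_k$ is the set of turns taken by the paths $g_k\cdots g_1g^j(e)$, for $e\in E\G$ and $j\geq0$. These paths are tight, because their images $g^{j+1}(e)$ are. So no colored turn is collapsed, and $W_n=W_0$. Since $Dg$ permutes $P$, each map $P_{k-1}\to P_k$ is a bijection and $P_n=P_0$.

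We check (ii) by induction. Regard an interior point of an edge as having a local graph with one edge. A vertex of $\G_k$ has one or two preimages in $\G_{k-1}$, and its local graph is the union of the images of theirs. If there are two, these images share the direction along the folded segment. So the local graph is connected and has an edge. In particular, every vertex has valence at least $2$.

We check (i). The three directions at a vertex created by a partial fold have distinct images under the remaining map, because the fold is maximal and the images of edges are tight. All later images of this vertex therefore have valence at least $3$. So each bivalent vertex of $\G_k$ is the image of one of the at most $2r-2$ vertices of $\G_0$. There are at most $2r-2$ vertices of higher valence, giving $|V\G_k|\leq4r-4$.

Along the loop, the number of colored turns with both directions purple cannot decrease, and the number of vertices carrying purple directions cannot increase. Both return to their initial values, so both are constant. Hence each $Dg_k$ induces an isomorphism of ideal Whitehead graphs, and the loop lies in $\mB_r(\IW(\mG))$. Condition (1) holds by \S\ref{ss:tt}, and (2) and (3) hold by construction.

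If $\vphi$ is ageometric, we may choose $g$ PNP-free, and then $\IW(\mG)\cong\IW(\vphi)$. Together with Theorem \ref{t:loops}, this gives the last statement.
\end{proof}

\subsection{Paths in the automata yield geodesics in $\os$}

\emph{Compatible lengths} on a directed path in $\mB_r(G)$ are positive edge lengths on its graphs making all of its maps isometric on edges. They need not exist on an infinite path: repeating $a\mapsto ba$ forever forces $b$ to have length zero.

\begin{thm}\label{t:geodesics}
A finite or infinite directed path $\cdots\to\mG_i\to\mG_{i+1}\to\cdots$ in $\mB_r(G)$, with compatible lengths and a marking of one of its graphs, determines an unparametrized geodesic in $\os$. Compatible lengths exist if the path has a last vertex, or if for each $i$ there is $j>i$ such that $\G_i\to\G_j$ has a positive transition matrix.
\end{thm}

\begin{proof}
Every direction lies in a colored turn. So an edge path in $\G_i$ taking only colored turns can be extended until an oriented edge repeats, which gives a loop taking only colored turns. No later fold collapses a turn of its image. A fold path along which some conjugacy class is never folded is a geodesic, by a result of Algom-Kfir and Pfaff quoted as \cite[Proposition 4.1]{pf}. This applies to every finite subpath.

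If there is a last graph, pull back any positive lengths from it. Otherwise pull back positive lengths from $\G_j$ and normalize them to have volume $1$ on a fixed graph of the path. For each $i$, the resulting volumes of $\G_i$ stay bounded away from $0$ and $\infty$ as $j\to\infty$. A diagonal subsequence converges to compatible nonnegative lengths that are nonzero on each graph. The positive transition matrices make them positive.
\end{proof}

\section{The generic stratum}

\subsection{Stability of one-switch tracks}

Stability of the axes of principal outer automorphisms is proved in \cite{akp} and applied to random walks in \cite{kmpt}. We need a form of it for full maps that merge nodes, and we prove it directly.

\begin{prop}\label{p:stable}
Suppose a full map $g$ of a one-switch track $\G$ represents an ageometric fully irreducible $\psi$. Let $\theta_n\in\out$ satisfy $\G\theta_n^{\pm1}\to T_\pm(\psi)$ projectively. Then for all large $n$, $\theta_n$ is represented by a legal self-map of $\G$.
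\end{prop}

\begin{proof}
\emph{Step 1: $\theta_n$ is represented by a morphism $f_n\from\G\to\G$ that collapses no legal turn.} Rescale $\wt\G\theta_n$ to trees $T_n\to T_+$, and let $\pi\from\wt\G\to T_+$ be the map of \S\ref{ss:trees}. There are equivariant maps $F_n\from V\wt\G\to T_n$ with $d(F_nx,F_ny)\to d(\pi x,\pi y)$ for all vertices $x,y$. We adjust them as follows.

If $x$ covers a node and has neighbors $x_0,x_1,x_2$, then $\pi x$ is the center of the nondegenerate tripod spanned by the $\pi x_i$. Let $F'_nx$ be the center of the tripod spanned by the $F_nx_i$.

If $x$ covers the switch, label its neighbors so that the illegal turn points to $x_1,x_2$. Since $\pi$ collapses this turn, $[\pi x_0,\pi x_1]$ and $[\pi x_0,\pi x_2]$ share an initial segment strictly longer than $d(\pi x_0,\pi x)$. For large $n$, so do $[F_nx_0,F_nx_1]$ and $[F_nx_0,F_nx_2]$. Let $F'_nx$ be the point of this common segment at distance $d(\pi x_0,\pi x)$ from $F_nx_0$.

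The map $F'_n$ is equivariant and $d(F'_nx,F_nx)\to0$. For each legal two-edge path with vertices $x',x,x''$, the point $F'_nx$ lies on $[F_nx',F_nx'']$, at distance bounded below from both ends. There are finitely many orbits of such paths. So for large $n$, $F'_nx$ always separates $F'_nx'$ from $F'_nx''$. Extend $F'_n$ linearly over edges and pass to the quotient to obtain $f_n$.

\emph{Step 2: every legal turn lifts through $f_n$.} Fix a legal loop $\alpha$ in $\G$. By Step 1, $f_n(\alpha)$ is the tight loop representing $\theta_n(\alpha)$. Let $\eta_n$ be its counting current, divided by $\|\theta_n(\alpha)\|_\G$. These lie in a compact set of nonzero currents. Choose $\epsilon_n>0$ with $\epsilon_n\wt\G\theta_n^{-1}\to T_-$. The tree $T_-$ has arbitrarily small translation lengths, while every $\G\theta_n^{-1}$ has the same shortest loop length as $\G$. So $\epsilon_n\to0$, and
\[\langle\epsilon_n\wt\G\theta_n^{-1},\eta_n\rangle=\frac{\epsilon_n\|\alpha\|_\G}{\|\theta_n(\alpha)\|_\G}\longrightarrow0 .\]
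By \S\ref{ss:trees}, $\eta_n$ converges to the unique normalized current $\eta$ with $\langle T_-,\eta\rangle=0$.

This applies in particular to the sequence $\psi^n$. Since $g$ is full, $g^n(\alpha)$ takes each legal turn at least once for each edge of $g^{n-1}(\alpha)$, and hence with frequency bounded below. So $\eta$ gives positive weight to every legal turn. Therefore $f_n(\alpha)$ takes every legal turn for large $n$.

\emph{Step 3.} Homeomorphisms of $\G$ represent only finitely many outer automorphisms, so $f_n$ is not a homeomorphism for large $n$. By Step 2 and Lemma \ref{l:rigid}, the illegal turn does not lift through $f_n$. Together with Step 1, this says that $f_n$ is legal.
\end{proof}

\subsection{Random outer automorphisms}

\begin{thm}\label{t:generic}
Let $r\geq3$ and let $\mu$ be a probability measure whose support generates, as a semigroup, a finite-index subgroup of $\out$. Let $w_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$. With probability tending to $1$ as $n\to\infty$:
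\begin{enumerate}[(a)]
\item $w_n$ is ageometric fully irreducible and $\IW(w_n)$ is a single triangle;
\item $w_n$ has a fully singular tt representative on a rose;
\item no tt representative of a positive power of $w_n$ has a pff decomposition.
\end{enumerate}
\end{thm}

\begin{proof}
By \S\ref{s:maps}, $g=u\circ B\circ A\circ u$ is a full map of $\G_*$ that is constant on $\mN$. By Proposition \ref{p:full} it represents an ageometric fully irreducible $\psi$. Let $\xi^\pm=\lim\psi^{\pm k}o\in\partial\mF$.

\emph{Step 1: an open condition implying (a)--(c).} We claim that there are open neighborhoods $U^\pm$ of $\xi^\pm$ in $\mF\cup\partial\mF$ such that $\psi^{-1}\vphi\psi^{-1}$ is represented by a legal self-map of $\G_*$ whenever
\begin{equation}\label{e:good}
\vphi o\in U^+\quad\text{and}\quad\vphi^{-1}o\in U^- .
\end{equation}
If not, there are counterexamples $\vphi_n$ with $\vphi_n^{\pm1}o\to\xi^\pm$. Then $\theta_n=\psi^{-1}\vphi_n\psi^{-1}$ also satisfies $\theta_n^{\pm1}o\to\xi^\pm$, since $\psi$ fixes $\xi^\pm$ and limits do not depend on the basepoint. This contradicts \eqref{e:boundary} and Proposition \ref{p:stable}.

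Suppose $\vphi$ satisfies \eqref{e:good}, and let $f$ be such a legal map. By Lemma \ref{l:sandwich}, $\vphi$ is represented by the full map $h=g\circ f\circ g$, which is constant on $\mN$. Propositions \ref{p:full} and \ref{p:forced} give (a) and (c) for $\vphi$.

For (b), write $h=h''\circ h'$ with $h'=A\circ u\from\G_*\to R$ and $h''=g\circ f\circ u\circ B\from R\to\G_*$. Then $H=h'\circ h''$ is a legal self-map of $R$. It fixes the vertex and keeps the three gates apart, so it is a tt map with at least three periodic directions. Its transition matrix is positive, and it represents $\vphi$ when $R$ is marked by $h'$. Since $H^{k+1}=h'\circ h^k\circ h''$, Lemma \ref{l:legalize} shows that every edge path eventually becomes legal. So $H$ is PNP-free and fully singular.

\emph{Step 2: with probability tending to $1$, a conjugate of $w_n$ satisfies \eqref{e:good}.} This finishes the proof, as (a)--(c) are conjugacy invariant. We use ergodicity as in \cite{gm,kmpt}. Extend the steps to an independent sequence $(s_i)_{i\in\ZZ}$. By \S\ref{ss:walks}, the limits
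\[\omega^+=\lim s_1\cdots s_ko,\qquad\omega^-=\lim s_0^{-1}s_{-1}^{-1}\cdots s_{-k}^{-1}o\]
exist almost surely. They are independent.

The law $\nu$ of $\omega^+$ has no atom at $\xi^-$, so $\nu(\psi^{-k}U^+)>0$ for large $k$. Choose such a $k$ with $\psi^k$ in the semigroup generated by the support of $\mu$. Stationarity then gives $\nu(U^+)>0$. Likewise $\omega^-\in U^-$ with positive probability. Shifting the sequence $k$ times replaces $\omega^\pm$ by $w_k^{-1}\omega^\pm$. So by ergodicity of the shift, almost surely there is a $k$ with
\begin{equation}\label{e:ergodic}
w_k^{-1}\omega^+\in U^+\quad\text{and}\quad w_k^{-1}\omega^-\in U^- .
\end{equation}

Let $m=\lceil n/2\rceil$ and $w'_n=(s_1\cdots s_m)(s_{m-n+1}\cdots s_0)$, which has the same law as $w_n$. The Gromov product $(w'_no\mid w_mo)_o$ has the same law as $(w_no\mid w_mo)_o$, which tends to infinity almost surely. So $w'_no\to\omega^+$ in probability. Symmetrically, $(w'_n)^{-1}o\to\omega^-$ in probability.

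Every subsequence thus has a further subsequence along which both limits hold almost surely. Along it, for $k$ as in \eqref{e:ergodic}, we have $w_k^{-1}(w'_n)^{\pm1}w_ko\to w_k^{-1}\omega^\pm$. So $w_k^{-1}w'_nw_k$ eventually satisfies \eqref{e:good}. The probability in question therefore tends to $1$ along the further subsequence, and hence along the whole sequence.
\end{proof}

\end{document}
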